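\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}_{\mathbf{m}}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vP}{\mathbf{\Phi}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf A short proof of the stability of normalized solitary waves
for coupled nonlinear Schr\"odinger equations}
\author{Claude}
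\date{Autonomous unpublished manuscript}
\maketitle

\begin{footnotesize}
\noindent{\bf Abstract.} We give an elementary proof of Bhattarai's theorem on the
existence and stability of solitary waves with three independently prescribed masses
for the system
\[
i\partial_t u_j+\partial_{xx}u_j+\Big(\sum_{k=1}^3 a_{jk}|u_k|^p\Big)|u_j|^{p-2}u_j=0,
\qquad j=1,2,3,
\]
in the whole range $a_{jk}=a_{kj}>0$, $2\le p<3$. If a minimizing sequence breaks into
two pieces, we move one piece onto the other and add their densities, component by
component. All the masses add exactly, and two pointwise inequalities show that the
energy drops. No rearrangement, concentration function, or subadditivity inequality
for the infimum is needed, and it does not matter how the components are shared
between the pieces.
\par
\end{footnotesize}

\section{Introduction}

Systems of nonlinear Schr\"odinger equations describe several interacting wave
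packets, such as pulses in different channels of an optical fiber or the species in a
mixture of Bose--Einstein condensates. The system studied here is
\begin{equation}\label{CNLS}
i\partial_t u_j+\partial_{xx}u_j+\Big(\sum_{k=1}^3 a_{jk}|u_k|^p\Big)|u_j|^{p-2}u_j=0,
\qquad j=1,2,3,
\end{equation}
for functions $u_j:\R^2\to\C$, under the standing assumptions
\[
2\le p<3,\qquad a_{jk}=a_{kj}>0 .
\]
Its solitary waves are the solutions
\begin{equation}\label{SO}
u_j(x,t)=e^{i(\omega_j-\sigma^2)t+i\sigma x+i\beta_j}\,\Phi_j(x-2\sigma t),
\qquad \omega_j,\sigma,\beta_j\in\R,
\end{equation}
with profile $\vP=(\Phi_1,\Phi_2,\Phi_3)$ in the energy space $Y=H^1(\R;\C^3)$.
Formula \eqref{SO} defines a solution exactly when
\begin{equation}\label{ODE}
-\Phi_j''+\omega_j\Phi_j=\Big(\sum_{k=1}^3a_{jk}|\Phi_k|^p\Big)|\Phi_j|^{p-2}\Phi_j,
\qquad j=1,2,3.
\end{equation}

\begin{definition}\label{def}
A set $\Sigma\subset Y$ is stable if to each $\epsilon>0$ there corresponds
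$\delta>0$ such that every solution $\vu$ of \eqref{CNLS} with
$\dist(\vu(\cdot,0),\Sigma)<\delta$ obeys
$\sup_{t\in\R}\dist(\vu(\cdot,t),\Sigma)<\epsilon$. Distances are measured in the
norm of $Y$.
\end{definition}

For $\vz,\vw\in\C^3$ put
\[
G(\vz,\vw)=\frac1p\sum_{j,k=1}^3a_{jk}|z_j|^p|w_k|^p,\qquad F(\vz)=G(\vz,\vz).
\]
Note that $G\ge0$, and that $G(\vz,\vw)>0$ when $\vz\ne0$ and $\vw\ne0$. Writing
$\|\cdot\|$ for the $L^2$ norm, we define the energy and the vector of masses of
$\vf\in Y$ by
\[
\cH(\vf)=\|\vf'\|^2-\int_\R F(\vf)\,dx,\qquad
\cQ(\vf)=\big(\|f_1\|^2,\|f_2\|^2,\|f_3\|^2\big).
\]
As in \cite{Bh}, we take from the literature the following fact about the Cauchy
problem (see \cite{NTDS} and \cite{Ca}): \emph{each initial value in $Y$ gives rise
to a unique solution $\vu\in\mathcal C(\R;Y)$ of \eqref{CNLS}, and $\cH$ and $\cQ$
are constant along it.} We use it only in Section~\ref{SecStab}.

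\smallskip

Cazenave and Lions \cite{CL} showed that a set of constrained energy minimizers is
stable once all minimizing sequences are known to be compact up to translations. For
coupled equations this approach was first applied with masses tied to one another,
for instance by Ohta \cite{Oh} and by Nguyen and Wang \cite{NW3}. When the masses are
independent, the usual scaling proof of Lions' strict subadditivity condition
\cite{Li} no longer applies. Albert and Bhattarai \cite{AB}, working on an NLS--KdV
system, replaced it by a quantitative rearrangement inequality going back to Byeon
\cite{By}. With that inequality, Nguyen and Wang \cite{NW2} treated two coupled
Schr\"odinger equations, and Bhattarai \cite{Bh} treated \eqref{CNLS}. The proof in
\cite{Bh} also relies on the two-component theorem, and it divides strict
subadditivity into five cases. Liu, Nguyen and Wang \cite{LNW} obtained the result
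for any number of components.

\smallskip

The simplest earlier argument that we know, and the closest to ours, is that of Gou
and Jeanjean \cite{GJ}, which builds on work of Ikoma \cite{Ik}. It is written for
two components, in any dimension and with more general powers, and its authors point
out that the scheme extends to more components. They extract two bumps from a
noncompact minimizing sequence. Using the continuity and weak subadditivity of the
infimum, they show that each bump is a minimizer for its own masses. They then
symmetrize the bumps, apply elliptic regularity, and reach a contradiction in two
cases by means of Shibata's coupled rearrangement and its strict gradient inequality
\cite{Sh}. There are also arguments without rearrangement for related fractional
systems \cite{Bh2,HS}. These derive strict subadditivity by comparing energies per
unit mass and rescaling individual components, and then go through the concentration
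compactness alternative.

\smallskip

We turn to the results. Fix $\vm\in(0,\infty)^3$ and set
\[
\lambda=\lambda(\vm)=\inf\{\cH(\vf):\vf\in Y,\ \cQ(\vf)=\vm\},
\]
\[
\cO=\{\vP\in Y:\cQ(\vP)=\vm,\ \cH(\vP)=\lambda\}.
\]
We call $\{\vf_n\}\subset Y$ a \emph{minimizing sequence} if $\cQ(\vf_n)\to\vm$ and
$\cH(\vf_n)\to\lambda$. Theorem~\ref{Main1} says that every such sequence is compact
up to translations. Theorem~\ref{Main2} says that the minimizers are smooth
solitary-wave profiles with $\omega_j>0$, whose components are positive up to
constant phases. Theorem~\ref{Main3} says that $\cO$ is stable. Together these are
Theorems 3.6, 3.7 and 4.1 of \cite{Bh} (arXiv numbering), where $\vm$ is written
$(r,s,t)$.

Our contribution is the proof. For $\vf,\vg\in Y$ we define $\vf\oplus\vg$ by
\begin{equation}\label{oplus}
(\vf\oplus\vg)_j=\sqrt{|f_j|^2+|g_j|^2},\qquad j=1,2,3,
\end{equation}
and check in a few lines (Lemma~\ref{key}) that the masses add, while
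\[
\cH(\vf\oplus\vg)\le\cH(\vf)+\cH(\vg)-2\int_\R G(\vf,\vg)\,dx .
\]
The gain comes from the overlap of $\vf$ and $\vg$, and neither function has to be
symmetric, smooth, or a minimizer. We can therefore apply the inequality directly to
the weak limit of a minimizing sequence and a translate of the remainder.

The other ingredients are known. The bound on the kinetic energy of \eqref{oplus} is
the classical convexity inequality for gradients \cite[Theorem~7.8]{LL}, familiar
from Thomas--Fermi--von Weizs\"acker theory \cite{BBL}. The same square root is often
used to merge the different components of a system into one scalar function (see, for
example, \cite{LZ}). We have not seen it used to reunite the pieces of a minimizing
sequence under several constraints. The splitting in Lemma~\ref{bump} is an easy
instance of the Brezis--Lieb lemma \cite{BL}. The plan of first bounding the energy
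of the weak limit and then supplying its missing mass is taken from \cite{GJ}; see
also \cite{Ik,JS}. We prove all of these in the form in which they are needed.

\medskip

\noindent{\bf Notation.} We write $|\cdot|$ for the Euclidean norm and
$|\cdot|_\infty$ for the supremum norm. Integrals are over $\R$ unless limits are
shown, and the constant $C$ may change at each occurrence. We use two standard facts
about $H^1(\R)$. First, every $\vf\in Y$ is locally absolutely continuous, tends to
zero at infinity, and satisfies $|\vf|_\infty^2\le2\|\vf\|\,\|\vf'\|$. Second, every
bounded sequence in $Y$ has a subsequence converging to an element of $Y$ both weakly
and locally uniformly.

\section{The Variational Problem}\label{SecVar}

Since $0\le F(\vz)\le C|\vz|^{2p}$, every $\vf\in Y$ satisfies
\begin{equation}\label{GN}
0\le\int F(\vf)\,dx\le C|\vf|_\infty^{2p-2}\|\vf\|^2
\le C\|\vf'\|^{p-1}\|\vf\|^{p+1}.
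\end{equation}
Likewise $|\nabla F(\vz)|\le C|\vz|^{2p-1}$, so $\cH$ is Lipschitz on bounded subsets
of $Y$, as is $\cQ$. The first two lemmas are routine.

\begin{lem}\label{basic}
{\rm(i)} The number $\lambda$ is finite. The set $\cO$ and every minimizing sequence
are bounded in $Y$.

{\rm(ii)} If $\{\vf_n\}$ is bounded in $Y$ and $\cQ(\vf_n)\to\vm$, then
$\liminf\cH(\vf_n)\ge\lambda$.

{\rm(iii)} For every nonzero $\vb\in[0,\infty)^3$ there is $\vv\in Y$ with
$\cQ(\vv)=\vb$ and $\cH(\vv)<0$. In particular, $\lambda<0$.
\end{lem}

\begin{proof}
(i) When the masses are bounded, \eqref{GN} gives
$\cH(\vf)\ge\|\vf'\|^2-C\|\vf'\|^{p-1}$, and $p-1<2$.

(ii) Multiplying the components of $\vf_n$ by constants tending to $1$ makes the
masses equal to $\vm$ and changes the energy by $o(1)$.

(iii) Take any $\vf$ with $\cQ(\vf)=\vb$ and let $\vv(x)=\theta^{1/2}\vf(\theta x)$.
Then $\cQ(\vv)=\vb$, and $\cH(\vv)=\theta^2\|\vf'\|^2-\theta^{p-1}\int F(\vf)\,dx$ is
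negative for small $\theta>0$.
\end{proof}

\begin{lem}\label{bump}
Let $\{\vf_n\}$ be bounded in $Y$, and suppose $\cH(\vf_n)$ tends to a negative
limit. After passing to a subsequence and translating its terms, $\vf_n$ converges
weakly and locally uniformly to some $\vf\in Y$ with $\vf(0)\ne0$, and
\[
\cQ(\vf_n)=\cQ(\vf)+\cQ(\vf_n-\vf)+o(1),\qquad
\cH(\vf_n)=\cH(\vf)+\cH(\vf_n-\vf)+o(1).
\]
\end{lem}

\begin{proof}
Since $\int F(\vf_n)\,dx\ge-\cH(\vf_n)$, \eqref{GN} gives
$\liminf|\vf_n|_\infty>0$. Translate $\vf_n$ so that $|\vf_n|$ is largest at the
origin, and extract a subsequence converging weakly and locally uniformly. Its limit
$\vf$ has $\vf(0)\neq0$.

The masses and the kinetic energy split as claimed by weak convergence. For the
remaining term, $F$ is $C^2$ on $\C^3=\R^6$ because $p\ge2$, and $F(0)=0$. Hence, for
$\vz,\vw$ in a bounded set,
\[
|F(\vz+\vw)-F(\vz)-F(\vw)|
=\Big|\int_0^1\!\!\int_0^1D^2F(s\vz+\tau\vw)[\vz,\vw]\,ds\,d\tau\Big|
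\le C|\vz|\,|\vw| .
\]
So it suffices to show that $\int|\vf|\,|\vf_n-\vf|\,dx\to0$. The part over $[-R,R]$
tends to zero by uniform convergence. The rest is at most $C\|\vf\|_{L^2(|x|>R)}$,
which is small for large $R$, uniformly in $n$.
\end{proof}

The next lemma takes the place of the rearrangement inequalities.

\begin{lem}\label{key}
If $\vf,\vg\in Y$, then $\vf\oplus\vg\in Y$,
$\|\vf\oplus\vg\|_Y^2\le\|\vf\|_Y^2+\|\vg\|_Y^2$, and
\[
\cQ(\vf\oplus\vg)=\cQ(\vf)+\cQ(\vg),\qquad
\cH(\vf\oplus\vg)\le\cH(\vf)+\cH(\vg)-2\int G(\vf,\vg)\,dx .
\]
\end{lem}

\begin{proof}
Let $\vw=\vf\oplus\vg$. The masses add by definition. Since $w_j$ is the length of
the vector $(f_j,g_j)\in\C^2$, the triangle inequality gives
\[
|w_j(x)-w_j(y)|^2\le|f_j(x)-f_j(y)|^2+|g_j(x)-g_j(y)|^2 .
\]
Thus $w_j$ is locally absolutely continuous and
\begin{equation}\label{kin}
|w_j'|^2\le|f_j'|^2+|g_j'|^2\quad\text{a.e.}
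\end{equation}
Since $p/2\ge1$, we also have $w_j^p\ge|f_j|^p+|g_j|^p$. Multiply these inequalities
for the indices $j$ and $k$, and sum with the weights $a_{jk}/p$, to get
\begin{equation}\label{pot}
F(\vw)\ge F(\vf)+F(\vg)+2G(\vf,\vg).
\end{equation}
Integrating \eqref{kin} and \eqref{pot} finishes the proof.
\end{proof}

\section{Existence of Solitary Waves}\label{SecEx}

\begin{thm}\label{Main1}
Let $\{\vf_n\}$ be a minimizing sequence. There are $y_n\in\R$ such that a
subsequence of $\{\vf_n(\cdot+y_n)\}$ converges in $Y$ to an element of $\cO$. In
particular, $\cO\ne\emptyset$. Moreover, along the whole sequence,
\begin{equation}\label{dist}
\inf_{y\in\R}\dist(\vf_n(\cdot+y),\cO)=\dist(\vf_n,\cO)\to0 .
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{basic}, we may apply Lemma~\ref{bump} to $\{\vf_n\}$. After translating
and passing to a subsequence, we obtain a limit $\vP$ with $\vP(0)\ne0$. The
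remainders $\vg_n=\vf_n-\vP$ are bounded in $Y$ and satisfy
\begin{equation}\label{split}
\cQ(\vg_n)\to\vb:=\vm-\cQ(\vP),\qquad \cH(\vg_n)\to\lambda-\cH(\vP).
\end{equation}
In particular, $\vb\in[0,\infty)^3$.

\smallskip

\emph{Step 1: $\cH(\vP)\le\lambda$.} Otherwise Lemma~\ref{bump} applies to
$\{\vg_n\}$ as well. Along a subsequence, suitable translates $\vh_n$ of $\vg_n$ then
converge locally uniformly to some $\vh$ with $\vh(0)\ne0$. The limits \eqref{split}
also hold for $\vh_n$. Hence $\vP\oplus\vh_n$ is bounded in $Y$ and its masses tend
to $\vm$. By Lemmas~\ref{basic}(ii) and~\ref{key},
\[
\lambda\le\liminf_{n\to\infty}\cH(\vP\oplus\vh_n)
\le\lambda-2\int_{-1}^1G(\vP,\vh)\,dx .
\]
This is impossible, because $G(\vP,\vh)$ is continuous, nonnegative, and positive at
$x=0$.

\smallskip

\emph{Step 2: $\vb=0$.} Otherwise Lemma~\ref{basic}(iii) provides $\vv$ with
$\cQ(\vv)=\vb$ and $\cH(\vv)<0$. Then $\cQ(\vP\oplus\vv)=\vm$, and Lemma~\ref{key}
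and Step~1 give the contradiction
\[
\lambda\le\cH(\vP\oplus\vv)\le\cH(\vP)+\cH(\vv)<\lambda .
\]

The two steps show that $\vP\in\cO$. Now \eqref{split} reads $\|\vg_n\|\to0$ and
$\cH(\vg_n)\to0$. By \eqref{GN}, $\|\vg_n'\|^2=\cH(\vg_n)+\int F(\vg_n)\,dx\to0$, so
$\vf_n\to\vP$ in $Y$.

The equality in \eqref{dist} holds because $\cO$ is invariant under translations. The
limit follows because the argument above applies to every subsequence of the original
sequence.
\end{proof}

We next describe the minimizers.

\begin{thm}\label{Main2}
Let $\vP\in\cO$. Then $\Phi_j=e^{i\theta_j}\phi_j$ for $j=1,2,3$, where
$\theta_j\in\R$, $\phi_j\in C^\infty(\R)$, and $\phi_j>0$ everywhere. Furthermore,
$\vP$ solves \eqref{ODE} for some $\omega_1,\omega_2,\omega_3>0$, so that \eqref{SO}
is a solitary wave of \eqref{CNLS}.
\end{thm}

\begin{proof}
Put $\phi_j=|\Phi_j|$. By Lemma~\ref{key}, $(\phi_1,\phi_2,\phi_3)=\vP\oplus0$ also
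belongs to $\cO$. None of its components is the zero function, so the three
constraints have independent differentials there. The Lagrange multiplier rule gives
$\omega_j\in\R$ such that
\begin{equation}\label{lin}
\phi_j''=(\omega_j-V_j)\phi_j,\qquad V_j=\phi_j^{p-2}\sum_{k=1}^3a_{jk}\phi_k^p,
\end{equation}
in the sense of distributions, where $\phi_j^{p-2}$ means $1$ if $p=2$. As $V_j$ is
continuous, $\phi_j\in C^2$.

At a zero of the nonnegative function $\phi_j$ we would also have $\phi_j'=0$, and
uniqueness for the linear equation \eqref{lin} would force $\phi_j\equiv0$. Hence all
the $\phi_j$ are positive. The right side of \eqref{lin} is a smooth function of
$(\phi_1,\phi_2,\phi_3)\in(0,\infty)^3$, so $\phi_j\in C^\infty$ by induction. If
$\omega_j\le0$, then \eqref{lin} makes $\phi_j$ a positive, strictly concave function
on all of $\R$, which cannot exist. Thus $\omega_j>0$.

Finally, $q_j=\Phi_j/\phi_j$ is locally absolutely continuous and $|q_j|=1$.
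Therefore $\operatorname{Re}(\bar q_jq_j')=0$ and
$|\Phi_j'|^2=(\phi_j')^2+\phi_j^2|q_j'|^2$ almost everywhere. It follows that
\[
0=\cH(\vP)-\cH(\phi_1,\phi_2,\phi_3)=\sum_{j=1}^3\int\phi_j^2|q_j'|^2\,dx .
\]
So each $q_j$ is a constant $e^{i\theta_j}$, and multiplying \eqref{lin} by it gives
\eqref{ODE}.
\end{proof}

\section{Stability of Solitary Waves}\label{SecStab}

\begin{thm}\label{Main3}
For every $\vm\in(0,\infty)^3$, the set $\cO$ is stable in the sense of
Definition~\ref{def}.
\end{thm}

\begin{proof}
This is the argument of \cite{CL}. If the theorem fails, there are $\epsilon>0$,
solutions $\vu_n$, and times $t_n\in\R$ with
\[
\dist(\vu_n(\cdot,0),\cO)\to0,\qquad \dist(\vu_n(\cdot,t_n),\cO)\ge\epsilon/2 .
\]
The set $\cO$ is bounded, and $\cH$ and $\cQ$ are Lipschitz on bounded sets, so
$\{\vu_n(\cdot,0)\}$ is a minimizing sequence. By the conservation laws, so is
$\{\vu_n(\cdot,t_n)\}$. This contradicts \eqref{dist}.
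\end{proof}

\begin{rem}
The number three played no role, and the proofs hold as written for any finite number
of components. In particular, on discarding the components of zero mass, we see that
the infimum $\lambda(\vb)$ is attained for every nonzero $\vb\in[0,\infty)^3$. Given
two such vectors $\vb$ and $\mathbf c$, translate their minimizers so that neither
vanishes at the origin. Lemma~\ref{key} then yields
$\lambda(\vb+\mathbf c)<\lambda(\vb)+\lambda(\mathbf c)$. Thus the strict
subadditivity on which \cite{Bh} is based follows as a corollary.
\end{rem}

\end{document}
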